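\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\res}{\operatornamewithlimits{res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
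\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Poles of algebro-geometric AKNS solutions]{Theta Function Representations and the Poles of All Algebro-Geometric Solutions of the AKNS Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent every algebro-geometric solution of the AKNS hierarchy by theta functions, with no assumption on the curve or the divisor. We then determine the size of its tau function, in all complex times and up to a logarithmic error. It follows that the poles in the complex $x$-plane are equidistributed, and we compute the quadratic and linear terms of their counting function. The supremum of the pole density over all curves branched in a continuum $K$ is $(2/\pi)\capa(K)^2$. Finally, if the desingularized curve has genus $g\ge1$ and is not real, then one of the flows $1,\dots,4g$ produces real singularities from every initial datum on that curve.
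\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this paper is to free the theta function representation of algebro-geometric AKNS solutions from its customary hypotheses, and to find out where these solutions are singular. The representation of Gesztesy and Ratnaseelan \cite{GR}, Theorem 4.7, assumes that the Burchnall--Chaundy curve is nonsingular and that the solution $(p,q)$ is smooth, with nonspecial divisor, for all real $(x,t_r)$. We assume neither.

Write the curve as
\[
y^2=Q(z)^2R_0(z),\qquad Q(z)=\prod_j(z-z_j)^{m_j},
\]
where $R_0$ has $2g+2$ simple zeros, and let $X$ be its normalization. We collect all times in one polynomial $h(z)=xz+t_1z^2+\cdots$. Theorem \ref{t33} expresses $p$ and $q$, for arbitrary initial data, through an entire function $\tau(h)$ and two companions. These are finite sums of residues of theta functions of $X$. Our principal result, Theorem \ref{t41}, is the two-sided estimate
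\begin{equation}\label{11}
\max_{|k|\le1}\big(\ln|\tau(h+k)|-\calQ(h+k)\big)=\sum_jm_j|\lambda_h(P_j)|+O(\ln(2+|h|)),
\end{equation}
valid for $g\ge0$ and all complex $h$ of bounded degree. Here $\calQ$ is an explicit real quadratic polynomial, $\lambda_h$ is an explicit harmonic function on $X\setminus\{\infty_\pm\}$, and $P_j$ lies over $z_j$. This estimate and its local counterpart lead to the following three results.

\smallskip\noindent
(I) \emph{Distribution of poles} (Theorem \ref{t43}). A convex set in the complex $x$-plane contains $\rho\cdot\text{area}+O(1+\text{perimeter})$ poles, and the Nevanlinna counting function is
\[
N(r)=\frac\pi2\rho r^2+\frac2\pi\Big(\sum_jm_j\Lambda_j\Big)r+O(\ln r).
\]
The numbers $\rho$ and $\Lambda_j$ depend on the curve only.

\smallskip\noindent
(II) \emph{Real singularities} (Theorem \ref{t45} and Corollary \ref{c46}). Let $g\geq1$. If $R_0$ does not have real coefficients, there is an $r\in\{1,\dots,4g\}$ such that every solution on the curve has a singularity in every sufficiently large square of the real $(x,t_r)$-plane. For each fixed $r\geq1$ this happens on an open dense set of curves. On those curves the smoothness hypothesis of \cite{GR} can hold only locally.

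\smallskip\noindent
(III) \emph{A sharp bound for all genera} (Theorem \ref{t51}). For every continuum $K$, the supremum of $\rho$ over all curves branched in $K$ equals $(2/\pi)\capa(K)^2$. An analogous formula holds for each flow.

\smallskip
Some comments on the literature are in order. The nonsingular theory goes back to Its \cite{Its}, Dubrovin \cite{Dub}, and Krichever \cite{Kri}; see \cite{BBEIM}, Ch.~4, and \cite{GH}, Ch.~3. The description of singular curves by linear conditions on Baker--Akhiezer functions is classical as well \cite{Pre}, \cite{SW}. Gesztesy and Weikard \cite{GW}, Sect.~3, desingularize AKNS curves by successive gauge transformations and point out that this should relate tau functions to theta functions of the normalization. Explicit degenerations are computed in \cite{Kal}, \cite{Kod}, \cite{SF}, and Biswas and Hurtubise \cite{BH} construct theta functions for arbitrary irreducible singular curves. The existence of a representation is therefore expected. Theorem \ref{t33} supplies a closed form, valid for all data, from which lower bounds can be extracted.

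To the best of our knowledge, \eqref{11} and (I)--(III) are new. Their closest predecessors are the following. For exponential sums, (I) reduces to P\'olya's theory of zeros; see \cite{Lev}. For a nonsingular curve, its leading term is an instance of the relation between densities and Chern classes of almost periodic divisors \cite{Fav}, \cite{FRR}. The same Chern class underlies (II). Examples of blow-up for complex KdV and mKdV solutions appear in \cite{Bir} and \cite{BVW}. The inequality in (III) is a comparison of Bergman kernels in the manner of \cite{BS}, and its sharpness is a ``crushed ice'' effect \cite{RT} produced by branch points. Bertola and Tovbis \cite{BT} solve a different extremal problem, for the mean intensity of focusing finite-gap solutions on the real line.

Section \ref{s2} sets up the initial value problem. Section \ref{s3} contains the theta function representation. The estimate \eqref{11} and the results (I) and (II) are proved in Section \ref{s4}, and (III) is proved in Section \ref{s5}. Appendix \ref{aA} fixes our notation for Riemann surfaces. Appendix \ref{aB} proves a general growth lemma for sums of theta functions, on which Section \ref{s4} rests.

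\section{The AKNS Hierarchy, Initial Data, and Hyperelliptic Curves}\label{s2}

An \emph{initial datum} is a matrix polynomial
\begin{equation}\label{21}
M_0(z)=\begin{pmatrix}-G(z)&F(z)\\-H(z)&G(z)\end{pmatrix},
\end{equation}
where $G$ is monic of degree $n+1$, $n\in\bbN_0$, and $\deg F,\deg H\le n$. Then $M_0^2=RI$ with $R=G^2-FH$. We fix the branch $\sqrt R\sim z^{n+1}$ near infinity and put $J=\operatorname{diag}(-1,1)$.

Let $\calH$ be a finite-dimensional complex space of polynomials, equipped with a norm. Unless stated otherwise, $\calH$ contains the polynomial $z$. We write $\pa_k$ for the derivative in the direction $k\in\calH$, and $\pa_x$ if $k=z$. The \emph{algebro-geometric initial value problem} asks for a matrix polynomial $M(z;h)$, $h\in\calH$, of the form \eqref{21} such that
\begin{equation}\label{22}
\pa_kM=[V_k,M],\qquad V_k=\big(ikM/\sqrt R\,\big)_+,\qquad M(z;0)=M_0(z).
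\end{equation}
Here $(\cdot)_+$ denotes the polynomial part at infinity. The potentials are defined by $M_{12}=-iqz^n+\cdots$ and $M_{21}=-ipz^n+\cdots$, so that
\[
V_z=U=\begin{pmatrix}-iz&q\\p&iz\end{pmatrix}.
\]
For $k=\sum_{\ell=0}^{r+1}\tilde c_\ell z^{r+1-\ell}$ with $\tilde c_0=1$, the matrix $V_k$ is the matrix $\tilde V_{r+1}$ of the $r$th AKNS flow with integration constants $\tilde c_\ell$. On the plane $h=xz+t_rk$, \eqref{22} is the system of \cite{GR}, Sect.~4, with $V_{n+1}=iM$; see Lemmas 4.2 and 4.5 there. Every solution of a stationary AKNS equation provides an initial datum at each point where it is regular. Since \eqref{22} is a polynomial system for the coefficients of $M$, its solutions are unique and analytic.

Cancelling a common monic factor of $F,G,H$ does not change $M_0/\sqrt R$. Leaving aside the solution $p=q=0$, we may thus suppose that \emph{$F,G,H$ have no common zero}. Write
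\begin{equation}\label{23}
R=Q^2R_0,\qquad Q(z)=\prod_j(z-z_j)^{m_j},\qquad d=\deg Q,\qquad n=g+d,
\end{equation}
where $R_0$ is monic with $2g+2$ simple zeros, $g\ge-1$. Let $X$ be the compact nonsingular curve $w^2=R_0(z)$, let $*$ be its sheet exchange, and put $y=Qw$. If $g=-1$, then $X$ consists of two spheres. Near the points $\infty_\pm$ we use the coordinate $\zeta=1/z$, and there $y=\eps\sqrt R$ with $\eps=\mp1$. For $g=-1$ we set $\eps=w$ on all of $X$.

Choose $c\ne0$ such that the polynomial $F_c=F+2cG+c^2H$, of degree $n+1$, has no zero in common with $R$. All but finitely many $c$ qualify. Define
\begin{equation}\label{24}
e=\begin{pmatrix}e_1\\e_2\end{pmatrix}=\frac1{F_c}\begin{pmatrix}F+cG-cy\\G+cH+y\end{pmatrix}.
\end{equation}
For functions $f$ holomorphic near the points over the zeros of $Q$, let
\begin{equation}\label{25}
C_a(f)=\sum_{Q(z(P))=0}\res_P\frac{z^{a-1}f\,dz}{y},\qquad1\le a\le d.
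\end{equation}

\begin{lem}\label{l21}
$(i)$ One has $M_0e=ye$, $e(\infty_+)=(1,0)^T$, and $e(\infty_-)=(0,1/c)^T$. The pole divisor $\calD$ of $e$ has degree $n+1$ and lies over the zeros of $F_c$.

\noindent$(ii)$ A function $f$ meromorphic on $X\setminus\{\infty_\pm\}$ has the form $u_1(z)e_1+u_2(z)e_2$ with entire $u_1,u_2$ if and only if its poles are bounded by $\calD$ and $C_1(f)=\dots=C_d(f)=0$.
\end{lem}

\begin{proof}
$(i)$ Let $l=(1,c)$. The rows $l$ and $lM_0$ have determinant $F_c$, and \eqref{24} solves $le=1$, $lM_0e=y$. Both rows annihilate $M_0e-ye$, which therefore vanishes. The values at $\infty_\pm$ follow from $y\sim\mp z^{n+1}$. Over a zero of $F_c$ of order $m$ we have $y\ne0$, and
\[
(G+cH+y)(G+cH-y)=HF_c.
\]
Hence $e$ has a pole of order $m$ at one of the two points and is regular at the other.

$(ii)$ Write $f=\alpha(z)+\beta(z)y$. Then $(u_1,u_2)=\alpha l+\beta lM_0$. Where $F_c\ne0$, this vector is holomorphic exactly when $\alpha$ and $\beta$ are, whereas $f$ is holomorphic exactly when $\alpha$ and $\beta Q$ are. In the latter case $C_a(f)=2\sum_j\res_{z_j}z^{a-1}\beta\,dz$, and these $d$ numbers vanish if and only if $\beta$ is regular at all $z_j$.

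Now let $\mu$ be a zero of $F_c$ of order $m$, and let $P$ be near the pole over $\mu$. The matrix with columns $(z-\mu)^me(P)$ and $e(P^*)$ is holomorphic, and its determinant $-2y(z-\mu)^m/F_c$ does not vanish. Thus $(u_1,u_2)$ is holomorphic at $\mu$ exactly when the poles of $f$ over $\mu$ are bounded by $\calD$.
\end{proof}

\section{The Theta Function Representation}\label{s3}

From now on we use the notation of Appendix \ref{aA}. For a divisor $\calD'$, let $\calL_h(\calD')$ be the space of functions $f$ meromorphic on $X\setminus\{\infty_\pm\}$ such that $\hat f=fe^{-i\eps h(z)}$ is meromorphic near $\infty_\pm$ and $(f)+\calD'\ge0$. Orders at $\infty_\pm$ are those of $\hat f$.

If $g\ge0$ and $\deg\calD'=g-1+N$, we introduce the function, familiar from Fay's determinant identity \cite{Fay}, Ch.~II,
\begin{align}\label{31}
\Theta_{\calD'}(P_1,\dots,P_N;h)={}&\theta\Big(W(h)+\sum_aA(P_a)-A(\calD')-\Xi\Big)\notag\\
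&\times\prod_{a<b}E(P_a,P_b)\prod_a\frac{e^{\Omega_h(P_a)}}{\sigma(P_a)E(P_a,\calD')}.
\end{align}
If $g=-1$, only $\calD'=\calD$ is needed. We then put $N=d+2$ and
\[
\Theta_\calD=\det\big(f_b(P_a)e^{i\eps(P_a)h(z(P_a))}\big)_{a,b=1}^N,
\]
where $f_1,\dots,f_N$ is a basis of the rational functions with poles bounded by $\calD$.

\begin{lem}\label{l31}
$\Theta_{\calD'}$ is entire in $h$, skew-symmetric in the points, and belongs to $\calL_h(\calD')$ in each of them. Linear functionals $\gamma_1,\dots,\gamma_N$ on $\calL_h(\calD')$ satisfy $(\gamma_1\otimes\dots\otimes\gamma_N)\Theta_{\calD'}=0$ if and only if they have a common nonzero null vector.
\end{lem}

\begin{proof}
The case $g=-1$ is clear, so let $g\ge0$. Insert the definition \eqref{a2} of $\sigma$. As a function of $P_1$, \eqref{31} is then the product of $e^{\Omega_h}$, a quotient of two theta functions, and $E(P_1,\calD'')$, where $\calD''=g\infty_++\sum_{b>1}P_b-\calD'$ has degree zero. Along $b_j$ these three factors are multiplied by
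\[
e^{2\pi iW_j},\qquad e^{-2\pi i(W_j+A_j(\calD''))},\qquad e^{2\pi iA_j(\calD'')},
\]
and along $a_j$ they are unchanged. The product is thus single-valued, and the first assertion follows.

By Riemann--Roch, $\dim\calL_h(\calD')\ge N$. If equality holds, then $\calL_h(\calD'-\sum_aP_a)=\{0\}$ for generic points. By \eqref{a5}, $\Theta_{\calD'}$ is then a nonzero element of $\bigwedge^N\calL_h(\calD')$, hence a nonzero multiple of the determinant of a basis. If the dimension exceeds $N$, then $\Theta_{\calD'}\equiv0$ by \eqref{a5}, and any $N$ functionals have a common nonzero null vector.
\end{proof}

Put
\[
\calD_s=\calD-(1-s)\infty_+-(1+s)\infty_-,\qquad s=-1,0,1.
\]
These divisors have degree $g-1+d$. The next lemma adapts an argument of Segal and Wilson \cite{SW}, Sect.~8.

\begin{lem}\label{l32}
Let $g\ge0$. Let $\gamma_1,\dots,\gamma_d$ be linearly independent functionals, each a finite combination of derivatives at points over the zeros of $Q$. Suppose their span $\calC$ is invariant under $\gamma\mapsto\gamma(z\,\cdot)$. Then $(\gamma_1\otimes\dots\otimes\gamma_d)\Theta_{\calD_0}$ does not vanish identically on any line $h=h_0+xz$, $x\in\bbC$.
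\end{lem}

\begin{proof}
Suppose it does. By Lemma \ref{l31}, for each $x$ the space $\calL_h(\calD_0)$ contains a nonzero function annihilated by $\calC$. Fix $N$ so large that, by Riemann--Roch, $\calL_h(\calD_0+N\infty_+)$ has dimension $d+N$ and the $\gamma_a$ are independent on it, for all $x$. Their common kernel $\mathcal N(x)$ in this space has dimension $N$.

Freezing all but one of the arguments of $\Theta_{\calD_0+N\infty_+}$ at generic points gives bases that are locally holomorphic in $x$. In such a basis, membership in $\mathcal N(x)\cap\calL_h(\calD_0)$ is a holomorphic linear system with a nontrivial solution for every $x$. On some disc it therefore has a holomorphic solution $f(\cdot,x)\ne0$.

The operator $\pa_x-iz$ preserves the bound on the finite poles and the conditions $\calC$. On $\hat f$ it acts as $\pa_x$ near $\infty_-$ and as $\pa_x-2iz$ near $\infty_+$. Since $X$ is connected, $\hat f\not\equiv0$ near $\infty_+$. Choose $x$ at which its leading Laurent coefficient there is nonzero. Then $(\pa_x-iz)^\ell f$, $0\le\ell\le N$, are $N+1$ elements of $\mathcal N(x)$ with distinct orders at $\infty_+$. This is a contradiction.
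\end{proof}

We apply $C_1\otimes\dots\otimes C_d$ to the first $d$ arguments of $\Theta_\calD$ and obtain
\begin{equation}\label{32}
T(P,P';h)=(C_1\otimes\dots\otimes C_d)\,\Theta_\calD(\,\cdot\,,P,P';h).
\end{equation}
Define the functionals $\delta_\pm(f)=\hat f(\infty_\pm)$ and $\delta_\pm'(f)=(\pa_\zeta\hat f)(\infty_\pm)$. We write $T(\gamma,\gamma')$ for the result of applying $\gamma$ and $\gamma'$ to the two arguments of $T$. The representation then takes the following form.

\begin{thm}\label{t33}
Let $M_0$ be any initial datum, and put $\tau(h)=T(\delta_+,\delta_-)$. Then $\tau$ is entire, $\tau(0)\ne0$, and the following hold.

\noindent$(i)$ Problem \eqref{22} has a meromorphic solution on $\calH$, holomorphic where $\tau\ne0$. The vector
\begin{equation}\label{33}
\Psi(P;h)=\frac1{\tau(h)}\begin{pmatrix}T(P,\delta_-)\\c^{-1}T(\delta_+,P)\end{pmatrix}
\end{equation}
satisfies $M\Psi=y\Psi$ and $\pa_k\Psi=V_k\Psi$. The potentials solve the AKNS hierarchy and are given by
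\begin{equation}\label{34}
q=2ic\,\frac{T(\delta_-',\delta_-)}{\tau},\qquad p=\frac{2i}{c}\,\frac{T(\delta_+',\delta_+)}{\tau}.
\end{equation}

\noindent$(ii)$ One has $pq=-\pa_x^2\ln\tau-2\kappa_1(z)$, with the constant $\kappa_1(z)$ from \eqref{a3}.

\noindent$(iii)$ Let $g\ge0$. Put $E_\infty=E(\infty_+,\infty_-)$, $b_\pm=1/(\sigma(\infty_\pm)E(\infty_\pm,\calD))$, and
\begin{equation}\label{35}
\tau_s(h)=e^{2is\kappa(h)}(C_1\otimes\dots\otimes C_d)\,\Theta_{\calD_s}(\,\cdot\,;h),\qquad s=-1,0,1.
\end{equation}
Then $\tau=E_\infty b_+b_-\tau_0$ and
\begin{equation}\label{36}
q=\frac{2i}{E_\infty}\,\frac{cb_-}{b_+}\,\frac{\tau_1}{\tau_0},\qquad p=\frac{2i}{E_\infty}\,\frac{b_+}{cb_-}\,\frac{\tau_{-1}}{\tau_0}.
\end{equation}

\noindent$(iv)$ Let $g\ge0$. Then $\tau$ does not vanish identically on any line $h_0+\bbC z$. The singularities of $(p,q)$ are exactly the zeros of $\tau$. At a zero $x_1$ of order $m$ on such a line, $pq=m(x-x_1)^{-2}+O(1)$.
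\end{thm}

\begin{proof}
For large $z$, let $P_\pm$ be the points over $z$ near $\infty_\pm$, and let $\hat e$ be the matrix with columns $e(P_+)$ and $ce(P_-)$. By Lemma \ref{l21}, $\hat e(\infty)=I$ and $M_0=\sqrt R\,\hat eJ\hat e^{-1}$.

A function in $\calL_0(\calD)$ annihilated by the $C_a$ and by $\delta_\pm$ equals $u_1e_1+u_2e_2$, where $u_1,u_2$ are entire and tend to zero at infinity. It is therefore zero, and Lemma \ref{l31} gives $\tau(0)\ne0$.

$(i)$ By skew-symmetry, each $C_a$ annihilates $T$ in either argument. Lemma \ref{l21} then gives $\Psi=\Phi(z;h)e$ with a matrix $\Phi$ that is entire in $z$. Skew-symmetry also shows that
\[
\big(\Psi(P_+),\,c\Psi(P_-)\big)=\hat\Psi e^{ihJ},\qquad\hat\Psi=I+Z\zeta+O(\zeta^2).
\]
Thus $\Phi=\hat\Psi e^{ihJ}\hat e^{-1}$ near infinity. By Liouville's theorem, $\det\Phi=1$ and $\Phi(z;0)=I$. The matrix
\[
M=\Phi M_0\Phi^{-1}=\sqrt R\,\hat\Psi J\hat\Psi^{-1}
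\]
is entire in $z$, hence a polynomial of the form \eqref{21}. Moreover,
\[
(\pa_k\Phi)\Phi^{-1}=ikM/\sqrt R+O(\zeta)
\]
is entire, hence equal to $V_k$. This proves \eqref{22} and the equations for $\Psi$. Their compatibility conditions are the zero-curvature equations of the hierarchy. Finally, $M/\sqrt R=J+[Z,J]\zeta+O(\zeta^2)$ gives $q=2iZ_{12}$ and $p=-2iZ_{21}$, which is \eqref{34}.

$(ii)$ The equation $\pa_x\Psi=U\Psi$ gives $\pa_xZ_{11}=qZ_{21}=ipq/2$, where $Z_{11}=T(\delta_+',\delta_-)/\tau$.

Let $g\geq0$ and put $\eta(P)=\pa_{\zeta'}\ln E(P,P')|_{P'=\infty_+}$. Its only pole has the principal part $-z$ at $\infty_+$. Comparing poles and periods, one finds that $\Omega_z-2i\eta-iz$ is constant. Also $W(z)=2i\pa_\zeta A(\infty_+)$ by \eqref{a4}.

Consider $e^{ih(z(P))}\Theta_\calD(P_1,\dots,P_d,P,\delta_-;h)$ at $P=\infty_+$, and apply $\pa_x-2i\pa_\zeta$, where $\zeta$ refers to $P$. The derivatives of $\theta$ cancel. What remains is the same function multiplied by
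\begin{equation}\label{37}
i\sum_{a=1}^dz(P_a)-2\kappa_1(h)+\text{const}.
\end{equation}
For $g=-1$, $\Theta_\calD$ is built from two Vandermonde determinants, one for each sphere. The same computation applies with $\eta=-z$ on the sphere containing $\infty_+$, $\eta=0$ on the other sphere, and $\kappa_1=0$.

Multiplication by $z$ maps the span of the $C_a$ into itself. By skew-symmetry, the sum in \eqref{37} therefore contributes only a constant factor once $C_1\otimes\dots\otimes C_d$ is applied. Hence
\[
\pa_x\ln\tau=2iZ_{11}-2\kappa_1(h)+\text{const},
\]
and one more $x$-derivative proves $(ii)$.

$(iii)$ Evaluate \eqref{31} with its last two arguments at infinity, using \eqref{a3} and $E(P,P')\sim\zeta(P)-\zeta(P')$. This gives
\[
T(\delta_+,\delta_-)=E_\infty b_+b_-\tau_0,\quad T(\delta_-',\delta_-)=b_-^2\tau_1,\quad T(\delta_+',\delta_+)=b_+^2\tau_{-1}.
\]

$(iv)$ Combine Lemma \ref{l32}, applied to $\gamma_a=C_a$, with $(i)$--$(iii)$.
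\end{proof}

\begin{rem}\label{r34}
If the curve is nonsingular, then $d=0$ and
\[
\tau_s=e^{2is\kappa(h)}\theta(W(h)-A(\calD_s)-\Xi).
\]
In this case \eqref{36} is the theta quotient of \cite{GR}, Theorem 4.7, now without any condition on the divisors. If $g=-1$, then $\tau$ is an exponential polynomial, whose zeros are covered by the classical theory \cite{Lev}. We assume $g\ge0$ from now on.
\end{rem}

\section{The Growth of $\tau$ and the Singularities of $(p,q)$}\label{s4}

Constants in this section may depend on $M_0$ and $\calH$. Fix a point $P_j\in X$ over each zero $z_j$ of $Q$. Put $v_0=-A(\calD_0)-\Xi$ and
\begin{equation}\label{41}
\calQ(h)=\pi\Im W(h)\cdot Y^{-1}\Im\big(W(h)+2v_0\big).
\end{equation}
The harmonic functions $\lambda_h$ are defined in \eqref{a6}.

\begin{thm}\label{t41}
For every initial datum with $g\ge0$ and all $h\in\calH$,
\[
\max_{k\in\calH,\,|k|\le1}\big(\ln|\tau(h+k)|-\calQ(h+k)\big)=\sum_jm_j|\lambda_h(P_j)|+O(\ln(2+|h|)).
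\]
\end{thm}

\begin{proof}
By the Chinese remainder theorem, the span of the $C_a$ has the basis
\[
C_{j,\ell}(f)=\sum_{z(P)=z_j}\res_P\frac{(z-z_j)^\ell f\,dz}{y},\qquad0\le\ell<m_j.
\]
Using this basis in \eqref{35} changes $\tau_0$ by a nonzero constant factor. Evaluating the residues shows that $\tau$ has the form \eqref{b1}. A term in which the $d$ variables sit at points $P^{(1)},\dots,P^{(d)}$ has
\[
\ell_\nu(h)=\sum_a\Omega_h(P^{(a)}),\qquad v_\nu=v_0+\sum_aA(P^{(a)}).
\]
Its exponent \eqref{b2} is therefore
\begin{equation}\label{42}
2\pi\Im W(h)\cdot Y^{-1}\Im v_0+\sum_a\lambda_h(P^{(a)}).
\end{equation}
Exactly $m_j$ of the points lie over $z_j$, and $\lambda_h(P_j^*)=-\lambda_h(P_j)$. So the last sum is at most $\sum_jm_j|\lambda_h(P_j)|$. We must show that the extreme terms do not cancel.

Let $\mathcal J$ be the set of those $j$ for which $h\mapsto\lambda_h(P_j)$ is not identically zero on $\calH$. For $j\in\mathcal J$ we have $P_j\ne P_j^*$. Take $h$ with $\lambda_h(P_j)\ne0$ for all $j\in\mathcal J$; such $h$ are dense. The bound is attained precisely by the terms in which, for each $j\in\mathcal J$, all $m_j$ variables sit at the point over $z_j$ where $\lambda_h>0$.

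These terms form one of the groups $f_\lambda$ of Lemma \ref{lb1}. Their sum is obtained from $\Theta_{\calD_0}$ by replacing each $C_{j,\ell}$, $j\in\mathcal J$, by the residue at that single point. The modified functionals are still independent, and their span is still invariant under multiplication by $z$. By Lemma \ref{l32}, the group does not vanish identically. Thus the maximum of the exponents that actually occur is
\[
2\pi\Im W(h)\cdot Y^{-1}\Im v_0+\sum_jm_j|\lambda_h(P_j)|.
\]
By continuity this holds for all $h$. Lemma \ref{lb1}\,$(ii)$ completes the proof.
\end{proof}

Next we control the argument of $\tau$. The symbols $\|\tau\|$ and $S$ are those of Appendix \ref{aB}, with $f=\tau$. The Hermitian form $\fb$ is defined in \eqref{a7}.

\begin{lem}\label{l42}
Let $\calH$ be any finite-dimensional space of polynomials, not necessarily containing $z$. Let $\Gamma$ be a closed polygon in $\calH$ with $N$ sides of length at most $C_0$, on which $\tau\ne0$. Suppose that either $\dim\calH=1$ and $C_0=1$, or that $\|\tau\|(h)\ge c_0S(h)$ at every vertex $h$, with $c_0>0$. Then the winding number of $\tau$ along $\Gamma$ is
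\begin{equation}\label{43}
-\oint_\Gamma Y^{-1}\Im W\cdot d\Re W+O(N),
\end{equation}
with a constant depending also on $C_0$ and $c_0$. On a real plane $h=s_1k_1+s_2k_2$,
\begin{equation}\label{44}
d\big(-Y^{-1}\Im W\cdot d\Re W\big)=\Im\fb(k_1,k_2)\,ds_1\wedge ds_2.
\end{equation}
\end{lem}

\begin{proof}
Consider a side from $h$ to $h+k$. By \eqref{b3}, the change of $\arg\tau$ along it is $-2\pi n_h\cdot\Re W(k)$ plus the change of $\arg g_h$. The first term equals the contribution of this side to $2\pi$ times the integral term in \eqref{43}, up to $O(1)$.

By \eqref{b4}, Lemma \ref{lb2} applies to a constant multiple of $g_h$ in the first case, and to $s\mapsto g_h(sk)/g_h(0)$ in the second. Each linear factor there changes its argument by at most $\pi$ along a segment. So the change of $\arg g_h$ is $O(1)$.

Finally, the left side of \eqref{44} has the coefficient
\[
\Re W(k_1)\cdot Y^{-1}\Im W(k_2)-\Re W(k_2)\cdot Y^{-1}\Im W(k_1)=\Im\fb(k_1,k_2).\qedhere
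\]
\end{proof}

We count a pole $x_1$ of $(p,q)$ with the weight $m$ from Theorem \ref{t33}\,$(iv)$, which is the coefficient of $(x-x_1)^{-2}$ in $pq$. Let $\mathfrak n(r)$ be the number of poles in $|x|\le r$ on the line $h=xz$, and put
\[
N(r)=\int_0^r\mathfrak n(s)\frac{ds}s,\qquad\rho=\fb(z,z),\qquad\Lambda_j=\max_{|x|=1}|\lambda_{xz}(P_j)|.
\]

\begin{thm}\label{t43}
Let $M_0$ be any initial datum with $g\ge0$.

\noindent$(i)$ Let $k\neq0$ be a polynomial. Every bounded convex set $\Delta\subset\bbC$ contains
\[
\fb(k,k)\operatorname{area}(\Delta)+O(1+\operatorname{length}(\pa\Delta))
\]
zeros of $t\mapsto\tau(tk)$, uniformly in $\Delta$. In particular, the poles of $(p,q)$ in the $x$-plane are equidistributed with density $\rho$. Here $\rho=0$ if $g=0$, and for $g\ge1$,
\begin{equation}\label{45}
\rho=2\Big(\min_\Pi\int_\bbC\frac{|\Pi(z)|^2}{|R_0(z)|}\,d^2z\Big)^{-1},
\end{equation}
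where $\Pi$ runs over the monic polynomials of degree $g-1$.

\noindent$(ii)$ As $r\to\infty$,
\begin{equation}\label{46}
N(r)=\frac\pi2\rho r^2+\frac2\pi\Big(\sum_jm_j\Lambda_j\Big)r+O(\ln r).
\end{equation}
\end{thm}

\begin{proof}
$(i)$ Take $\calH=\bbC k$ with $|tk|=|t|$. By \eqref{b4} and Lemma \ref{lb2}, every unit disc contains $O(1)$ zeros. Inscribe in $\pa\Delta$ a polygon with $O(1+\operatorname{length}(\pa\Delta))$ sides, cutting off arcs of length at most $1/2$. Translate it slightly so that it avoids the zeros. Its interior differs from $\Delta$ only within distance $1$ of $\pa\Delta$. This changes both the area and the number of zeros by $O(1+\operatorname{length}(\pa\Delta))$. Now apply Lemma \ref{l42} and Stokes' theorem, noting that $\Im\fb(k,ik)=\fb(k,k)$. Formula \eqref{45} is \eqref{a9}.

$(ii)$ Take $\calH=\bbC z$. Cut the circle $|x|=r$ into $O(r)$ arcs of length at most one, with midpoints $x_l$. By Lemmas \ref{lb1}\,$(i)$ and \ref{lb2}, on each arc $\ln\|\tau\|-\ln S(x_lz)$ is a bounded function plus a bounded number of terms $\ln|x-x_l-s_i|$ with $|s_i|\le2$. Its integral over the arc is therefore $O(1)$.

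Hence, by Theorem \ref{t41}, the mean of $\ln|\tau(xz)|$ over the circle equals the mean of
\[
\calQ(xz)+\sum_jm_j|\lambda_{xz}(P_j)|,
\]
up to $O(\ln r)$. The mean of $\calQ(xz)$ is $\pi\rho r^2/2$. Since $\lambda_{xz}(P_j)$ is real-linear in $x$, the mean of its modulus is $2\Lambda_jr/\pi$. Jensen's formula gives \eqref{46}.
\end{proof}

Wherever $\tau(h_0)\ne0$, the matrix $M(z;h_0)$ is conjugate to $M_0(z)$ for each $z$. It is thus an initial datum with the same curve, whose entries again have no common zero. So the same coefficients $\rho$ and $\Lambda_j$ govern the poles at all times.

\begin{exmp}\label{e44}
If $g=0$, then $\Omega_z=iw$ and $\Lambda_j=|R_0(z_j)|^{1/2}$. Such a solution has finitely many poles if and only if every zero of $Q$ is a zero of $R_0$. Otherwise $N(r)$ grows linearly. In contrast, $N(r)$ grows quadratically for every solution with $g\ge1$.
\end{exmp}

We turn to real $x$ and $t$. Let $g\ge1$, let $\Pi_*$ be the minimizer in \eqref{45}, and expand
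\begin{equation}\label{47}
\frac{\Pi_*(z)}{\sqrt{R_0(z)}}=z^{-2}\sum_{r=0}^\infty\beta_rz^{-r},\qquad\beta_0=1.
\end{equation}
By Appendix \ref{aA}, $\fb(z,z^{r+1})=\rho\beta_r$.

\begin{thm}\label{t45}
Let $g\ge1$, and let $k$ be a polynomial with $\Im\fb(z,k)\ne0$. For every initial datum on the curve there is an $L$ such that each closed square of side $L$ in the real $(x,t)$-plane contains a point at which $\tau(xz+tk)=0$. At such a point $pq$ has a double pole in $x$.
\end{thm}

\begin{proof}
Let $\calH$ be the complex span of $z$ and $k$. The set
\[
\calK=\{xz+tk\,:\,x,t\in[-1,1]\}
\]
is a set of uniqueness for entire functions on $\calH$. By Lemma \ref{lb1}\,$(i)$, there is a $c_0>0$ such that every translate of $\calK$ contains a point $h$ with $\|\tau\|(h)\ge c_0S(h)$.

Suppose $\tau$ has no zero in a square of integer side $L>2$. Mark points at unit spacing on the boundary of the concentric square of side $L-2$. Move each of them, within its translate of $\calK$, to a point of the kind just described. The resulting polygon lies in the original square, so the winding number of $\tau$ along it is zero. By Lemma \ref{l42} and Stokes' theorem, it also equals $L^2\Im\fb(z,k)+O(L)$, uniformly in the position of the square. This bounds $L$. The last assertion is Theorem \ref{t33}\,$(iv)$.
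\end{proof}

A smooth solution of \eqref{22} on $\bbR^2$ is real-analytic, so it would agree with the solution of Theorem \ref{t33}. Under the hypothesis of Theorem \ref{t45} there is thus no such solution.

\begin{cor}\label{c46}
Let $g\ge1$.

\noindent$(i)$ If the zeros of $R_0$ are not symmetric under complex conjugation, then $\Im\beta_r\ne0$ for some $r\in\{1,\dots,4g\}$. The conclusion of Theorem \ref{t45} then holds for the flow $k=z^{r+1}$ and every initial datum on the curve.

\noindent$(ii)$ For each monic $k$ of degree at least two, $\Im\fb(z,k)\ne0$ on an open dense set of polynomials $R_0$.
\end{cor}

\begin{proof}
$(i)$ Let a bar denote conjugation of coefficients. If $\beta_1,\dots,\beta_{4g}$ are real, then
\[
\frac{\Pi_*^2}{R_0}-\frac{\ol{\Pi}_*^{\,2}}{\ol{R}_0}=O(z^{-4g-5}).
\]
After multiplication by $R_0\ol{R}_0$, the left side is a polynomial that tends to zero at infinity. Hence $\Pi_*^2/R_0$ is a real rational function. The points at which it has odd order are exactly the zeros of $R_0$, so these zeros are symmetric.

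$(ii)$ The quantity $\Im\fb(z,k)/\rho$ is expressed through periods, so it is real-analytic on the connected space of polynomials $R_0$ with simple zeros. Translate all zeros by $s\in\bbC$. If $\deg k=r+1$, then by \eqref{47} the quotient $\fb(z,k)/\rho$ becomes a polynomial in $s$ with leading term $(r+1)s^r$. Its imaginary part is not identically zero.
\end{proof}

For $g=1$, the number $\beta_1$ is half the sum of the four branch points. If $R_0$ is real, then all $\beta_r$ are real by the uniqueness of $\Pi_*$, and this obstruction disappears. We do not claim that every real curve carries a globally regular solution.

\section{A Sharp Bound for the Density of Poles}\label{s5}

In this final section we let the curve vary. Let $K\subset\bbC$ be compact and connected, with more than one point. Let $D_K$ be the component of its complement in the Riemann sphere that contains $\infty$. Map $D_K$ conformally onto $|\xi|>1$ so that $z=\capa(K)\xi+O(1)$ at infinity. For a polynomial $k$, write
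\[
k(z)=\sum_{l\ge1}k_l\xi^l+O(1),\qquad\xi\to\infty.
\]
Every $R_0$ with simple zeros occurs for some initial datum: take $G=(\sqrt{R_0})_+$, $F=1$, and $H=G^2-R_0$.

\begin{thm}\label{t51}
For every polynomial $k$,
\begin{equation}\label{51}
\sup\fb(k,k)=\frac2\pi\sum_{l\ge1}l|k_l|^2,
\end{equation}
where the supremum is over all $g$ and all $R_0$ with zeros in $K$. One sequence of curves approaches the supremum for all $k$. In particular,
\begin{equation}\label{52}
\sup\rho=\frac2\pi\capa(K)^2.
\end{equation}
\end{thm}

\begin{proof}
The domain $D_K$ is simply connected and contains no branch point, so $X$ splits into two sheets over it. On the sheet containing $\infty_+$, a holomorphic differential has the form $\omega=\sum_{l\ge1}a_l\xi^{-l-1}d\xi$. On the other sheet it has the opposite sign. Hence
\[
\|\omega\|^2\ge2\pi\sum_l\frac{|a_l|^2}l,\qquad\Big|\res_{\infty_+}k\omega\Big|=\Big|\sum_lk_la_l\Big|.
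\]
The Cauchy--Schwarz inequality and \eqref{a8} give the upper bound in \eqref{51}. We prove sharpness in three steps. The constants $C$ below depend only on $K$ and $k$.

\emph{Step 1: reduction to an estimate on $K$.} By \eqref{a6}, $\lambda_k$ is the real part of
\[
\big(\Omega_k-\pi W(k)\cdot Y^{-1}A\big)+\pi\ol{W(k)}\cdot Y^{-1}A.
\]
The first summand is linear in $k$ and the second is antilinear. If $\pa$ denotes the $(1,0)$-part of the differential on $X$, then $\pa(\lambda_k+i\lambda_{ik})=\pi\ol{W(k)}\cdot Y^{-1}dA$. By \eqref{a4},
\begin{equation}\label{53}
\res_{\infty_-}k\,\pa(\lambda_k+i\lambda_{ik})=\frac{i\pi}2\fb(k,k).
\end{equation}
For the comparison function
\[
\lambda_k^K=\Re\sum_{l\ge1}i\big(k_l\xi^l+\ol{k_l}\xi^{-l}\big),
\]
the same residue equals $i\sum_ll|k_l|^2$. This function tends to zero at $\pa D_K$. On the sheet containing $\infty_-$, the difference $\lambda_k-\lambda_k^K$ is harmonic in $D_K$, including at infinity. Note that $v=|\lambda_k|$ is a continuous function of $z$ alone. The maximum principle bounds the difference by $\max_Kv$. By \eqref{53} and interior estimates on a fixed large circle, it suffices to find curves for which $\max_Kv\to0$ for each $k$.

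\emph{Step 2: an energy bound for all curves branched in $K$.} Fix $\varrho$ so large that all points within distance $\diam K$ of $K$ lie in $|z|<\varrho$. Let $\chi(z)$ be a smooth cutoff, equal to $0$ for $|z|\le\varrho$ and to $1$ for $|z|\ge2\varrho$. Put $\lambda^0=\chi\Re(i\eps k)$. The function $u=\lambda_k-\lambda^0$ is smooth on all of $X$. Its Laplacian is $-\Delta\lambda^0$, which is supported in two fixed annuli and has integral zero over each. Green's formula and the Poincar\'e inequality on these annuli give
\[
\int_X|\nabla u|^2=\int_Xu\,\Delta\lambda^0\le C\Big(\int_X|\nabla u|^2\Big)^{1/2}.
\]
Consequently
\begin{equation}\label{54}
\int_{|z|<\varrho}|\nabla v|^2\le C.
\end{equation}

\emph{Step 3: choice of the branch points.} For small $\delta>0$, take a maximal subset of $K$ with mutual distances at least $\delta$. If its cardinality is odd, delete one point. Since $K$ is connected, every point of $K$ is within $3\delta$ of the remaining set. Let this set be the zero set of $R_0$.

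Fix $z_0\in K$. For each integer $l$ with $1\le l\le\diam K/(20\delta)$, the set $K$ contains a point at distance $10\delta l$ from $z_0$. So there is a branch point $E_l$ such that the disc $|z-E_l|<\delta$ lies in the annulus
\[
\mathcal A_l=\big\{z:\big||z-z_0|-10\delta l\big|<4\delta\big\}.
\]
These annuli are disjoint. Put $I_l=\int_{\mathcal A_l}|\nabla v|^2$.

Over the disc $|z-E_l|<\delta$, the function $\lambda_k$ is harmonic in the coordinate $(z-E_l)^{1/2}$ and vanishes at the center. Hence $v^2\le CI_l$ for $|z-E_l|\le\delta/2$. The circles centered at $z_0$ that meet this smaller disc lie in $\mathcal A_l$, and their radii fill an interval of length $\delta$. On one of them,
\[
\int|\nabla v|^2\,|dz|\le I_l/\delta.
\]
Its length is at most $C\delta l$, so the oscillation of $v$ on it is at most $C(lI_l)^{1/2}$. Thus $v^2\le ClI_l$ on the whole circle. The maximum principle for $\lambda_k$ gives $v(z_0)^2\le ClI_l$. Divide by $l$, sum over $l$, and use \eqref{54}. The result is
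\[
\max_Kv^2\le\frac C{\ln(1/\delta)}.
\]
This proves \eqref{51}. The choice $k=z$ gives \eqref{52}.
\end{proof}

Now let $K$ be the convex hull of the branch points, and recall that $\capa(K)\le\frac12\diam K$ (see \cite{Ran}, Sect.~5.3). Every algebro-geometric solution then satisfies
\[
\rho\le\frac1{2\pi}\max\big\{|E-E'|^2:R_0(E)=R_0(E')=0\big\},
\]
whatever its genus and its singular points. Applying Theorem \ref{t51} to a disc shows that the constant $1/(2\pi)$ is optimal.

\appendix
\section{Riemann Surfaces and Theta Functions}\label{aA}

The facts collected here are standard; see \cite{FK} and \cite{Fay}. Let $g\ge0$, and let $\{a_j,b_j\}$ be a canonical homology basis of $X$. Let $\ul\omega=(\omega_1,\dots,\omega_g)$ be the normalized holomorphic differentials, $B$ their period matrix, and $Y=\Im B$. We work on the universal cover and put $A(P)=\int_{P_0}^P\ul\omega$, where $P_0$ is a branch point. The points $\infty_\pm$ are lifted along two paths from $P_0$ that are exchanged by $*$. A dot denotes the bilinear product on $\bbC^g$. For $g=0$ all vectors are absent and $\theta=1$.

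The theta function satisfies
\begin{equation}\label{a1}
\theta(v+m+Bn)=e^{-2\pi in\cdot v-\pi in\cdot Bn}\theta(v),\qquad m,n\in\bbZ^g.
\end{equation}
Let $\Xi$ be the vector of Riemann constants. If $\calD'$ is effective and nonspecial of degree $g$, then $\theta(A(P)-A(\calD')-\Xi)$ has divisor $\calD'$. A divisor $\calD'$ of degree $g-1$ is equivalent to an effective one if and only if $\theta(A(\calD')+\Xi)=0$.

The prime form $E(P,P')$ is skew-symmetric and vanishes only on the diagonal. We normalize it by $E(P,P')\sim\zeta(P)-\zeta(P')$, and we evaluate it at $\infty_\pm$ in the coordinate $\zeta$. Put
\[
E(P,\calD')=\prod_{P'}E(P,P')^{\calD'(P')}.
\]
If $\deg\calD'=0$, this is a function of $P$ that is unchanged along $a_j$ and multiplied by $e^{2\pi iA_j(\calD')}$ along $b_j$. Since $\infty_+$ is not a branch point, the divisor $g\infty_+$ is nonspecial. Therefore
\begin{equation}\label{a2}
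\sigma(P)=\theta(A(P)-gA(\infty_+)-\Xi)\,E(P,\infty_+)^{-g}
\end{equation}
has neither zeros nor poles.

For a polynomial $h$, let $\Omega_h$ be the Abelian integral with vanishing $a$-periods and $\Omega_h(P_0)=0$ whose only singularities are given by
\begin{equation}\label{a3}
\Omega_h=i\eps\big(h(z)+\kappa(h)+\kappa_1(h)\zeta+O(\zeta^2)\big)\quad\text{near }\infty_\pm.
\end{equation}
The linear functionals $\kappa$ and $\kappa_1$ are the same at both points, because $d\Omega_h$ is odd under $*$. For $g=-1$ we put $\Omega_h=i\eps h$ and $\kappa=\kappa_1=0$. By reciprocity, the vector of $b$-periods of $\Omega_h$ is $2\pi iW(h)$, where
\begin{equation}\label{a4}
W(h)=2i\res_{\infty_+}(h\,\ul\omega)=-2i\res_{\infty_-}(h\,\ul\omega).
\end{equation}
For generic $v$, the function $e^{\Omega_h}\theta(A+W(h)+v)/\theta(A+v)$ is single-valued, and its divisor has Abel image $-W(h)$. Division by it identifies $\calL_h(\calD')$ with the ordinary Riemann--Roch space of a divisor of the same degree and Abel image $A(\calD')-W(h)$. So the Riemann--Roch theorem applies to $\calL_h$, and for $\deg\calD'=g-1$,
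\begin{equation}\label{a5}
\calL_h(\calD')\ne\{0\}\iff\theta(W(h)-A(\calD')-\Xi)=0.
\end{equation}

The function
\begin{equation}\label{a6}
\lambda_h(P)=\Re\Omega_h(P)+2\pi\Im W(h)\cdot Y^{-1}\Im A(P)
\end{equation}
has no periods. It is harmonic on $X\setminus\{\infty_\pm\}$, odd under $*$, real-linear in $h$, and equal to $\Re(i\eps h)+O(1)$ near $\infty_\pm$. In particular, it vanishes at the branch points.

Finally, define
\begin{equation}\label{a7}
\fb(h,k)=\ol{W(h)}\cdot Y^{-1}W(k).
\end{equation}
The Gram matrix of the $\omega_j$ for the norm $\|\omega\|^2=\frac i2\int_X\omega\wedge\ol\omega$ is $Y$. Hence, for $g\geq1$,
\begin{equation}\label{a8}
\fb(k,k)=4\max_{\omega\ne0}\frac{|\res_{\infty_+}k\omega|^2}{\|\omega\|^2},
\end{equation}
where $\omega$ runs over the holomorphic differentials. If $W(k)\ne0$, the maximizers are the multiples of $\ol{W(k)}\cdot Y^{-1}\ul\omega$.

Every holomorphic differential has the form $\Pi\,dz/w$ with $\deg\Pi\le g-1$, and its squared norm is $2\int_\bbC|\Pi|^2|R_0|^{-1}d^2z$. Taking $k=z$ in \eqref{a8} gives
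\begin{equation}\label{a9}
\fb(z,z)=2\Big(\min_{\Pi=z^{g-1}+\cdots}\int_\bbC\frac{|\Pi|^2}{|R_0|}\,d^2z\Big)^{-1}.
\end{equation}
This is four times the Bergman kernel of $X$ at $\infty_+$. Moreover, $\ol{W(z)}\cdot Y^{-1}\ul\omega$ is a multiple of $\Pi_*\,dz/w$. Together with \eqref{a4}, this shows that $\fb(z,z^{r+1})=\fb(z,z)\beta_r$.

\section{A Growth Lemma for Sums of Theta Functions}\label{aB}

Let $\calH$ be a finite-dimensional normed complex vector space and $W:\calH\to\bbC^g$ a linear map. Consider a finite sum
\begin{equation}\label{b1}
f(h)=\sum_\nu e^{\ell_\nu(h)}\big[\pi_\nu(h,\nabla)\theta\big](v_\nu+W(h))\not\equiv0.
\end{equation}
Here the $\ell_\nu$ are complex-linear, the $\pi_\nu$ are polynomials on $\calH\times\bbC^g$, and $v_\nu\in\bbC^g$. We call
\begin{equation}\label{b2}
\lambda_\nu(h)=\Re\ell_\nu(h)+2\pi\Im W(h)\cdot Y^{-1}\Im v_\nu
\end{equation}
the exponent of the $\nu$th term. Let $f_\lambda$ be the sum of the terms with exponent $\lambda$, and let $\Sigma$ be the set of those $\lambda$ with $f_\lambda\not\equiv0$. Put
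\[
\|f\|(h)=|f(h)|e^{-\pi\Im W(h)\cdot Y^{-1}\Im W(h)},\qquad S(h)=\max_{|k|\le1}\|f\|(h+k).
\]
Inequalities such as \eqref{b4} below are known for analytic families in general \cite{RY}. Here the minimality of a linear flow on a torus yields both \eqref{b4} and the lower bound in $(ii)$.

\begin{lem}\label{lb1}
$(i)$ For every $h$ there are $n_h\in\bbZ^g$ with $n_h=Y^{-1}\Im W(h)+O(1)$, a constant $C_h\ne0$, and an entire function $g_h$ such that
\begin{equation}\label{b3}
f(h+k)=C_he^{-2\pi in_h\cdot W(k)}g_h(k).
\end{equation}
For each $\varrho>0$, $|g_h(k)|$ is comparable to $\|f\|(h+k)$ on $|k|\le\varrho$, uniformly in $h$. If $\calK\subset\calH$ is a compact set of uniqueness for entire functions, then
\begin{equation}\label{b4}
\max_{|k|\le\varrho}|g_h(k)|\le C(\varrho,\calK)\max_{k\in\calK}|g_h(k)|,\qquad h\in\calH.
\end{equation}

\noindent$(ii)$ One has $\ln S(h)=\max_{\lambda\in\Sigma}\lambda(h)+O(\ln(2+|h|))$.
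\end{lem}

\begin{proof}
$(i)$ Let $\mathcal P$ be the finite-dimensional space of all families $\ul\pi=(\pi_\nu)$ of polynomials whose degrees do not exceed the largest degree in \eqref{b1}. Equip it with a Hermitian norm. For $u\in\bbC^g$, define
\[
(L_u\ul\pi)(k)=\sum_\nu e^{\ell_\nu(k)}\big[\pi_\nu(k,\nabla)\theta\big](v_\nu+u+W(k)).
\]
Thus $f=L_0\ul\pi^0$ for some $\ul\pi^0\in\mathcal P$. If $u+W(h)=u'+m+Bn$ with $m,n\in\bbZ^g$, then \eqref{a1} gives
\begin{equation}\label{b5}
(L_u\ul\pi)(h+k)=e^{-2\pi in\cdot(u'+W(k))-\pi in\cdot Bn}(L_{u'}\calT\ul\pi)(k),
\end{equation}
where $\calT$ is the invertible operator
\begin{equation}\label{b6}
(\calT\ul\pi)_\nu(k,\eta)=e^{\ell_\nu(h)-2\pi in\cdot v_\nu}\pi_\nu(k+h,\eta-2\pi in).
\end{equation}
In particular, $\calT$ maps $\ker L_u$ onto $\ker L_{u'}$.

The rank of $L_u$ is therefore invariant under the group
\[
\mathcal G_0=\bbZ^g+B\bbZ^g+W(\calH).
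\]
It is also lower semicontinuous in $u$. Every $\mathcal G_0$-orbit in the closure $\mathcal G$ of $\mathcal G_0$ is dense in $\mathcal G$. So every orbit meets the open subset of $\mathcal G$ on which the rank is maximal, and \emph{the rank is constant on $\mathcal G$}.

It follows that $\ker L_u$ depends continuously on $u\in\mathcal G$. By compactness, for $u$ in a bounded subset of $\mathcal G$,
\begin{equation}\label{b7}
C^{-1}\dist(\ul\pi,\ker L_u)\le\max_\calK|L_u\ul\pi|\le C\dist(\ul\pi,\ker L_u).
\end{equation}
This holds for each compact set of uniqueness $\calK$, in particular for each ball.

Given $h$, choose $m$ and $n=n_h$ so that $u=W(h)-m-Bn$ lies in a fixed bounded set. Put $g_h=L_u\calT\ul\pi^0$. Then \eqref{b5} gives \eqref{b3}. The logarithm of the modulus of the prefactor in \eqref{b5} is
\[
\pi n\cdot Yn+2\pi n\cdot\Im(u+W(k)).
\]
For $|k|\le\varrho$, this differs from $\pi\Im W(h+k)\cdot Y^{-1}\Im W(h+k)$ by $O(1)$. This proves the comparability, and \eqref{b4} follows from \eqref{b7}.

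$(ii)$ Suppose first that all terms have the same exponent $\lambda$. The scalar factors in \eqref{b6} have modulus $e^{\lambda(h)+O(1)}$, and $n=O(1+|h|)$. Hence, for some $N$,
\[
\|\calT^{\pm1}\|\le Ce^{\pm\lambda(h)}(1+|h|)^N.
\]
Since $\calT\ker L_0=\ker L_u$ and $\ul\pi^0\notin\ker L_0$, we get
\[
\ln\dist(\calT\ul\pi^0,\ker L_u)=\lambda(h)+O(\ln(2+|h|)).
\]
By \eqref{b7}, this is the assertion.

In general, apply this case to each $f_\lambda$, $\lambda\in\Sigma$. The upper bound follows by summation. For the lower bound, note that $(i)$ implies
\begin{equation}\label{b8}
|\ln S(h)-\ln S(h')|\le C(1+|h-h'|).
\end{equation}
Given $h$, choose a vertex $\lambda_0$ of the convex hull of $\Sigma$ at which $\lambda(h)$ is maximal. For each of the finitely many vertices, fix $h_*\in\calH$ with $\lambda_0(h_*)\ge\lambda(h_*)+1$ for all other $\lambda\in\Sigma$. Put
\[
h'=h+C_1\ln(2+|h|)\,h_*.
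\]
If the constant $C_1$ is large enough, the maximum of $\|f_{\lambda_0}\|$ on the unit ball around $h'$ is at least twice the sum of the maxima of all other groups. Thus $\ln S(h')\ge\lambda_0(h)-O(\ln(2+|h|))$. By \eqref{b8}, the same bound holds for $\ln S(h)$.
\end{proof}

We also use the following elementary fact.

\begin{lem}\label{lb2}
Let $\varphi$ be holomorphic on $|s|\le5$, with $|\varphi|\le C$ there and $\max_{|s|\le1}|\varphi|\ge1$. Then
\[
\varphi(s)=e^{\psi(s)}\prod_{i=1}^N(s-s_i),\qquad|s|\le1,
\]
where $|s_i|\le2$, $\psi$ is holomorphic, and $N$ and $|\psi|$ are bounded in terms of $C$ alone.
\end{lem}

\begin{proof}
Jensen's formula bounds the number $N$ of zeros $s_i$ in $|s|\le2$. By the maximum principle, the quotient $\varphi/\prod_i(s-s_i)$ is bounded by $C$ on $|s|\le3$. It has no zeros in $|s|\le2$, and its modulus is at least $3^{-N}$ somewhere in $|s|\le1$. The Harnack and Borel--Carath\'eodory inequalities then bound a branch of its logarithm on $|s|\le1$.
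\end{proof}

\providecommand{\ul}{\underline}

\begin{thebibliography}{99}

\bibitem{BBEIM} E.~D.~Belokolos, A.~I.~Bobenko, V.~Z.~Enol'skii, A.~R.~Its, and V.~B.~Matveev, {\em Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, Berlin, 1994.

\bibitem{BS} S.~Bergman and M.~Schiffer, {\em Kernel functions and conformal mapping}, Compositio Math. \textbf{8}, 205--249 (1951).

\bibitem{BT} M.~Bertola and A.~Tovbis, {\em Dirichlet energy and focusing NLS condensates of minimal intensity}, arXiv:2412.19373.

\bibitem{Bir} B.~Birnir, {\em An example of blow-up, for the complex KdV equation and existence beyond the blow-up}, SIAM J. Appl. Math. \textbf{47}, 710--725 (1987).

\bibitem{BH} I.~Biswas and J.~Hurtubise, {\em Theta functions for singular curves}, arXiv:2605.11152.

\bibitem{BVW} J.~L.~Bona, S.~Vento, and F.~B.~Weissler, {\em Singularity formation and blowup of complex-valued solutions of the modified KdV equation}, arXiv:1201.0442.

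\bibitem{Dub} B.~A.~Dubrovin, {\em Completely integrable Hamiltonian systems associated with matrix operators and Abelian varieties}, Funct. Anal. Appl. \textbf{11}, 265--277 (1977).

\bibitem{FK} H.~M.~Farkas and I.~Kra, {\em Riemann Surfaces}, 2nd ed., Springer, New York, 1992.

\bibitem{Fav} S.~Favorov, {\em Almost periodic divisors, holomorphic functions, and holomorphic mappings}, arXiv:math/0701819.

\bibitem{FRR} S.~Favorov, A.~Rashkovskii, and L.~Ronkin, {\em Almost periodic currents, chains and divisors in tube domains}, arXiv:math/0701862.

\bibitem{Fay} J.~D.~Fay, {\em Theta Functions on Riemann Surfaces}, Lecture Notes in Math. \textbf{352}, Springer, Berlin, 1973.

\bibitem{GH} F.~Gesztesy and H.~Holden, {\em Soliton Equations and Their Algebro-Geometric Solutions, Vol.~I}, Cambridge University Press, Cambridge, 2003.

\bibitem{GR} F.~Gesztesy and R.~Ratnaseelan, {\em An alternative approach to algebro-geometric solutions of the AKNS hierarchy}, Rev. Math. Phys. \textbf{10}, 345--391 (1998); arXiv:solv-int/9707009.

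\bibitem{GW} F.~Gesztesy and R.~Weikard, {\em A characterization of all elliptic algebro-geometric solutions of the AKNS hierarchy}, Acta Math. \textbf{181}, 63--108 (1998).

\bibitem{Its} A.~R.~Its, {\em Inversion of hyperelliptic integrals and integration of nonlinear differential equations}, Vestnik Leningrad Univ. Math. \textbf{9}, 121--129 (1981).

\bibitem{Kal} C.~Kalla, {\em Breathers and solitons of generalized nonlinear Schr\"odinger equations as degenerations of algebro-geometric solutions}, arXiv:1106.0154.

\bibitem{Kod} Y.~Kodama, {\em The Riemann theta function near soliton limit}, arXiv:2610.05716.

\bibitem{Kri} I.~M.~Krichever, {\em Integration of nonlinear equations by the methods of algebraic geometry}, Funct. Anal. Appl. \textbf{11}, 12--26 (1977).

\bibitem{Lev} B.~Ja.~Levin, {\em Distribution of Zeros of Entire Functions}, rev. ed., Amer. Math. Soc., Providence, 1980.

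\bibitem{Pre} E.~Previato, {\em Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schr\"odinger equation}, Duke Math. J. \textbf{52}, 329--377 (1985).

\bibitem{Ran} T.~Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{RT} J.~Rauch and M.~Taylor, {\em Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18}, 27--59 (1975).

\bibitem{RY} N.~Roytwarf and Y.~Yomdin, {\em Bernstein classes}, Ann. Inst. Fourier \textbf{47}, 825--858 (1997).

\bibitem{SW} G.~Segal and G.~Wilson, {\em Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61}, 5--65 (1985).

\bibitem{SF} C.~Shi and B.-F.~Feng, {\em Soliton solutions on elliptic backgrounds via reductions of the KP-Toda hierarchy}, arXiv:2612.02722.

\end{thebibliography}
\end{document}
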